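\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{alg}[theo]{Algorithm}
\newtheorem{claim}[theo]{Claim}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A short proof that many symbols force a transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Yepremyan proved that, for large $n$, every Latin array
of order $n$ with more than $n^{399/200}$ symbols has a transversal.
We give a short self-contained proof, which needs only
$O(n^{3/2}\sqrt{\log n})$ symbols.
\end{abstract}

\section{Introduction}

A Latin array of order $n$ is an $n$ by $n$ table of symbols in which
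no row or column repeats a symbol. It is a Latin square if it has only
$n$ different symbols. A transversal consists of $n$ cells, no two of
which agree in their row, column or symbol. Cyclic groups of even order
give Latin squares without a transversal. According to conjectures of
Ryser, Brualdi and Stein, a transversal exists in every Latin square of
odd order, and a partial transversal with $n-1$ cells exists in every
Latin square. Montgomery \cite{M} proved the second statement for large
$n$, and we refer to his paper for the history.

Extra symbols should make a transversal easier to find, and Akbari and
Alipour \cite{AA} conjectured that $n^2/2$ symbols always force one.
Bounds with larger constants were given by Best, Hendrey, Wanless,
Wilson and Wood \cite{BHWWW} and by Bar\'at and Nagy \cite{BN}.
The conjecture was then settled for large $n$ by Keevash and Yepremyan
\cite{KY}, with the bound $n^{399/200}$, and independently by
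Montgomery, Pokrovskiy and Sudakov \cite{MPS}. The bound has since been
lowered to $O(n\log n/\log\log n)$ by Keevash, Pokrovskiy, Sudakov and
Yepremyan \cite{KPSY}, and to $250n$ by Montgomery \cite{M}.
The proofs in \cite{KPSY,M,MPS} all rely on the semi-random method.
The simplest earlier proof that we know is that of \cite{KY}.
It combines a theorem of Peng, R\"odl and Ruci\'nski \cite{PRR} on dense
pairs and a theorem of Gy\'arf\'as and S\'ark\"ozy \cite{GS} on large
rainbow matchings with a two-sided augmentation procedure and a greedy
treatment of the leftover vertices.

We give a proof that quotes nothing beyond the Chernoff bound.
As usual, we view rows and columns as the vertices of $K_{n,n}$ and
symbols as the colours of a proper edge-colouring. A subgraph is rainbow
if its edges have distinct colours, so transversals become rainbow
perfect matchings. Throughout, $n \ge 2$, logarithms are natural, and
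\[ t := \big\lceil \sqrt{n\log n}\, \big\rceil . \]

\begin{theo}\label{main}
Every proper edge-colouring of $K_{n,n}$ with at least $20tn$ colours
has a rainbow perfect matching.
\end{theo}

For large $n$ we have $20tn < n^{399/200}$, so this contains the main
theorem of \cite{KY}, which assumes $dn^2$ colours with $d>n^{-1/200}$.
It also gives the Akbari--Alipour conjecture whenever $40t \le n$,
and so for all $n \ge 16000$. For large $n$ the bounds of \cite{KPSY,M}
are stronger; our aim is simplicity.

From \cite{KY} we take the plan of selecting one edge of each colour,
finding a subgraph of these edges with a Hall-type property, and
reserving colours at random. The switches in Section \ref{sec:alg}
go back to Brouwer, de Vries and Wieringa \cite{BVW} and Woolbright
\cite{W}. Our use of them is closest to that of Pokrovskiy \cite{P},
who also studies when a vertex and a colour can be freed simultaneously.
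Nested families closed under switching appear in the work of Hatami and
Shor \cite{HS}. The step that we believe to be new is the deletion of
random colours in Algorithm \ref{alg}. It lets us add any prescribed
vertex to a rainbow matching without uncovering another, so no leftover
vertices arise.

\section{Proof}\label{sec:proof}

We first state two lemmas and deduce Theorem \ref{main} from them.
Their proofs occupy Sections \ref{sec:sparse} and \ref{sec:alg}.
Fix a colouring as in the theorem, and call the parts $A$ and $B$.
The first lemma provides a rainbow graph whose colours we can afford
to reserve.

\begin{lemma}\label{sparse}
After exchanging $A$ and $B$ if necessary, there is a rainbow subgraph
$H$ with parts $A_1 \sub A$ and $B_1 \sub B$, where
$|B_1| \ge |A_1|+4t$, such that
\begin{enumerate}
\item each vertex of $K_{n,n}$ lies in at most $2t$ edges of $K_{n,n}$
whose colours appear in $H$,
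\item $|N_H(S)| \ge |S|$ for every $S \sub B_1$ with $|S| \le 4t$.
\end{enumerate}
\end{lemma}

The second lemma extends a rainbow matching while keeping all of its
vertices covered.

\begin{lemma}\label{extend}
Let $J$ be an edge-coloured bipartite graph with parts $X$ and $Y$,
where $|X| \le n$, and let $M$ be a rainbow matching in $J$ covering
all but one vertex of $X$. Suppose that for each $x \in X$ the edges
at $x$ have distinct colours and $|M|+2t \le d_J(x) \le n$.
Then $J$ has a rainbow matching covering $X \cup V(M)$.
\end{lemma}

Take $H$ from Lemma \ref{sparse}, and let $G^*$ be the spanning subgraph
of $K_{n,n}$ formed by the edges whose colours do not appear in $H$.
It has the following property.
\begin{itemize}
\item[$(*)$] Let $M$ be a rainbow matching in $G^*$, let
$x \notin V(M)$, and let $Q$ be a set of at least $4t$ vertices outside
$V(M)$ in the part opposite to $x$. Then $G^*$ has a rainbow matching
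with vertex set $V(M) \cup \{x,y\}$ for some $y \in Q$.
\end{itemize}
This is Lemma \ref{extend} for $J=G^*[V(M) \cup \{x\} \cup Q]$, with $X$
the part containing $x$: by Lemma \ref{sparse}(i), each vertex of $X$
has degree at least $|M|+|Q|-2t \ge |M|+2t$.

Call a pair $(M,M_1)$ of vertex-disjoint matchings \emph{good} if $M$ is
a rainbow matching in $G^*$ covering $B \sm B_1$ and $M_1$ is a maximum
matching in $H$. To construct a good pair, start with $M=\emptyset$ and
apply $(*)$ to each $x \in B \sm B_1$ in turn, with
$Q = A \sm (A_1 \cup V(M))$. This is allowed, as
$|Q| \ge (n-|A_1|)-(n-|B_1|) \ge 4t$ each time. The final $M$ avoids
$A_1 \cup B_1$, so it forms a good pair with any maximum matching in $H$.

Now choose a good pair with $|M|$ as large as possible. The matching
$M \cup M_1$ is rainbow, and we will show that it is perfect.
Suppose instead that it misses $a \in A$ and $b \in B$; then $b \in B_1$.
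Let $Q$ be the set of vertices of $B_1$, including $b$, that can be
reached from $b$ by an $M_1$-alternating path in $H$.
As $M_1$ is maximum, no alternating path from $b$ ends at a vertex of
$A_1 \sm V(M_1)$. Hence $M_1$ matches every vertex of $N_H(Q)$ to a
vertex of $Q \sm \{b\}$. Thus $|N_H(Q)|<|Q|$, and
Lemma \ref{sparse}(ii) gives $|Q|>4t$.

Since $Q \sub V(M_1) \cup \{b\}$ is disjoint from $V(M)$, property $(*)$
gives a rainbow matching $M'$ in $G^*$ with vertex set
$V(M) \cup \{a,y\}$ for some $y \in Q$. Exchanging edges along an
alternating path from $b$ to $y$ turns $M_1$ into a maximum matching
$M_1'$ in $H$ with vertex set $(V(M_1) \cup \{b\}) \sm \{y\}$.
Then $(M',M_1')$ is good and $|M'|>|M|$, contrary to our choice.
Theorem \ref{main} follows. \qed

\section{A sparse rainbow subgraph}\label{sec:sparse}

We obtain Lemma \ref{sparse} by random sampling. There are at most $n^2$
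colours, so $n \ge 20t$. Hence $t^2 \ge n\log n \ge 20t\log n$,
that is, $t \ge 20\log n$. Here and in the next section we use the
following inequality, valid whenever $t \le n$:
\begin{equation}\label{eq:t}
(1-t/n)^t < e^{-t^2/n} \le 1/n.
\end{equation}

Select one edge of each colour, and repeatedly delete vertices of degree
less than $10t$ from the resulting graph. Fewer than $2n \cdot 10t$ edges
are lost, so a non-empty rainbow graph of minimum degree at least $10t$
remains. By symmetry we may assume that its parts $A' \sub A$ and
$B_1 \sub B$ satisfy $|A'| \le |B_1|$. Delete any $4t$ vertices of $A'$.
This leaves a rainbow graph $G_1$ with parts $A_1$ and $B_1$, where
$|B_1| \ge |A_1|+4t$ and every vertex of $B_1$ has degree at least $6t$.
Form $H$ by keeping each edge of $G_1$ independently with
probability $t/n$.

The $n$ edges at a vertex of $K_{n,n}$ have distinct colours, each of
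which occurs at most once in $G_1$. The number of these colours that
appear in $H$ is therefore stochastically dominated by a binomial
variable $Z$ with mean $t$. The Chernoff bound
(see \cite[Theorem 2.1]{JLR}) gives $\mb{P}(Z \ge 2t) \le e^{-t/3}$,
so (i) fails with probability at most $2ne^{-t/3} \le 2n^{-5} < 1/2$.

If (ii) fails, then for some $1 \le s \le 4t$ there are $S \sub B_1$ and
$T \sub A_1$ with $|S|=s$, $|T|=s-1$ and $N_H(S) \sub T$.
Given $s$, there are at most $n^{2s-1}$ choices of $S$ and $T$.
For each choice, $G_1$ has at least $2ts$ edges from $S$ to $A_1 \sm T$,
and by \eqref{eq:t} the probability that none is kept is at most
$n^{-2s}$. So (ii) fails with probability at most $4t/n \le 1/5$.
Some outcome therefore satisfies both (i) and (ii). \qed

\section{Deletion algorithm}\label{sec:alg}

It remains to prove Lemma \ref{extend}. Assume that $J$ has no rainbow
matching covering $X \cup V(M)$, and put $Y_0=Y \cap V(M)$.
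A \emph{state} is a rainbow matching in $J$ whose set of vertices in $Y$
is exactly $Y_0$. Each state misses exactly one vertex of $X$, which we
call its \emph{hole}.

Suppose that $x$ is the hole of a state $L$ and that $xy$ is an edge
whose colour is missing from $L$. Then $y \in Y_0$, as otherwise adding
$xy$ to $L$ would contradict our assumption. So we can form another state
by putting $xy$ in place of the edge of $L$ at $y$. We call this a
\emph{switch} along $xy$. The colour of the removed edge is missing from
the new state.

We will repeatedly free a colour by switches and then delete that colour
from the graph. Every state has a hole, but we will see that each
candidate for the hole is likely to be ruled out before it loses
$t$ edges.

\begin{alg}\label{alg}
Maintain a spanning subgraph $J'$ of $J$ and a state $L \sub J'$,
starting with $J'=J$ and $L=M$. At any time, let
\begin{itemize}[topsep=2pt,itemsep=0pt]
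\item $\mc{S}$ be the set of states obtainable from $L$ by zero or more
switches along edges of $J'$,
\item $R$ be the set of holes of states in $\mc{S}$,
\item $C$ be the set of colours of $J'$ that are missing from at least
one state in $\mc{S}$.
\end{itemize}
If some $x \in R$ has lost at least $t$ edges, that is,
$d_{J'}(x) \le d_J(x)-t$, then stop. Otherwise, perform the following
step and repeat: choose $c \in C$ uniformly at random, replace $L$ by a
state in $\mc{S}$ missing $c$, and delete all edges of colour $c$
from $J'$.
\end{alg}

After a step, every state in the new $\mc{S}$ belongs to the old $\mc{S}$
and misses $c$. In particular, $R$ never gains a vertex.
Call a colour in $C$ \emph{fatal} for $x \in R$ if it is used by every
state in $\mc{S}$ with hole $x$. If the chosen colour is fatal for $x$,
then $x$ leaves $R$.

\begin{claim}\label{fatal}
If $x \in R$ has lost fewer than $t$ edges, then at least $t$ edges
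of $J'$ at $x$ have colours that are fatal for $x$.
\end{claim}

\begin{proof}
Let $F$ be the set of edges of $L$ whose colours are not in $C$.
No switch in $J'$ from a state in $\mc{S}$ can remove an edge of $F$,
since the colour of that edge would then lie in $C$.
Hence every state in $\mc{S}$ contains $F$.

Among the edges of $J'$ at $x$, at most $|F|$ share a colour with $F$,
and at most $|M|-|F|$ have their end in $Y$ covered by $L \sm F$.
As $d_{J'}(x) \ge |M|+t$, at least $t$ edges are of neither kind.
Let $xy$ be one of them, with colour $c$. Every colour of $J'$ outside
$C$ appears on $L$, and so on $F$; therefore $c \in C$.
Suppose that some state in $\mc{S}$ with hole $x$ misses $c$.
Then $y \in Y_0$, so $y$ is covered by $F$, and the switch along $xy$
removes an edge of $F$. This is impossible, so $c$ is fatal for $x$.
\end{proof}

The set $R$ always contains the hole of $L$, so Claim \ref{fatal} shows
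that $C \ne \emptyset$ whenever a step is required. Each step deletes at
least one edge, so the algorithm always stops.

\begin{claim}\label{survive}
For $x \in X$ and $0 \le k \le t$, let $E_k(x)$ be the event that at some
time $x$ lies in $R$ and has lost exactly $k$ edges.
Then $\mb{P}(E_k(x)) \le (1-t/n)^k$.
\end{claim}

\begin{proof}
Each step deletes at most one edge at $x$, and $x$ cannot return to $R$
after leaving it. So $E_{k+1}(x)$ requires that $E_k(x)$ occurs, and that
$x$ lies in $R$ both before and after the step in which it loses its
$(k+1)$st edge. Condition on any history leading to a step with
$x \in R$, and on $x$ losing an edge in that step. The chosen colour is
then uniform among the colours of $C$ present at $x$ in $J'$.
There are at most $n$ of these, and at least $t$ are fatal for $x$ by
Claim \ref{fatal}. Hence
$\mb{P}(E_{k+1}(x)) \le (1-t/n)\,\mb{P}(E_k(x))$,
and the claim follows by induction.
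\end{proof}

Since the algorithm always stops, $E_t(x)$ always occurs for some
$x \in X$. However, by Claim \ref{survive} and \eqref{eq:t}, this has
probability at most $n(1-t/n)^t<1$. Our assumption was therefore false,
and Lemma \ref{extend} holds. \qed

\medskip

\noindent{\bf Postscript.}
Aharoni and Berger \cite{AB} conjectured that from any $n-1$ matchings
of size $n$ in a bipartite multigraph one can choose disjoint edges, one
from each matching. Pokrovskiy \cite{P} proved this for $n-o(n)$
matchings, and Munh\'a Correia, Pokrovskiy and Sudakov \cite{MCPS}
reduced the error term to $O(n^{3/4})$. Lemma \ref{extend} gives it for
$n-2t$ matchings, an error term of $O(\sqrt{n\log n})$.
Indeed, let $X$ index the matchings, let $Y$ be one part of the
multigraph, and join $x \in X$ to $y \in Y$ in colour $z$ whenever the
matching indexed by $x$ has an edge $yz$. Adding the vertices of $X$ one
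at a time, the lemma produces a rainbow matching covering $X$, which is
the required choice of edges.

\end{document}
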